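# Chaos below total order two and a sharp order threshold in the fractional-order diffusionless Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract**

The chaotic range of the diffusionless Lorenz system with Caputo derivatives of orders $\alpha,\beta,\gamma$ is studied analytically, with no truncation of the memory. If $\alpha+\beta\le1$, every bounded solution converges to an equilibrium. This threshold is sharp for every value of the control parameter: there is an open set of orders, with $\alpha+\beta$ arbitrarily close to 1, for which bounded solutions realize all sequences of two symbols with positive entropy. These orders satisfy $\alpha+\beta+\gamma<2$, and the chaos coexists with two stable equilibria. Chaos also occurs for every $\alpha\in(0,1)$ when the other parameters are suitably chosen.

PACS: 05.45.-a

## 1. Introduction

Fractional derivatives describe systems with long memory, such as viscoelastic and dielectric materials [1]. A basic question about a chaotic system is how far its orders can be lowered before the chaos disappears.

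This question has mostly been treated numerically. In [2], chaos was found in a fractional Chua system of total order 2.7, and in [3], in a jerk model of total order 2.1. In [4], the diffusionless Lorenz equations, which have a single parameter $R$, were introduced, and their pulse-like motion was reduced to an approximate map. In [5], Sun and Sprott simulated the fractional version with a predictor-corrector scheme. For $R=8$ they found chaos for equal orders between 0.92 and 0.962, and for $\beta=\gamma=1$, $0.43\le\alpha\le0.94$, that is, down to total order 2.43. Further simulations of this system appear in [6,7]. Such thresholds can depend strongly on the algorithm. In [8], the lowest total order of a related Lorenz system was 1.35 by Adomian decomposition but 2.79 by the predictor-corrector scheme.

On the analytical side, instability of the equilibria was proposed in [9] as a test for the possibility of a chaotic attractor. In [10], a linearized stability theory was developed for unequal orders. In [11], general topological criteria were proposed, with numerical examples. To our knowledge, chaos has not been proved in the fractional diffusionless Lorenz system for any orders, nor excluded by a global argument.

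In this paper we do both, taking up the theoretical analysis left open in [5]. The existence proof follows the nested-interval shooting idea that Hastings and Troy applied to the ordinary Lorenz equations [12]. Here the expansion and the changes of sign are both produced by the memory, which has to be controlled over infinitely many pulses. Section 2 gives the integral formulation, Section 3 states and proves the results, and Section 4 lists what remains open.

## 2. Fractional-order derivative and its integral formulation

Let $j_q(t)=t^{q-1}/\Gamma(q)$. The Riemann–Liouville integral is the convolution $J^qf=j_q*f$ over $[0,t]$, and $J^0f=f$. For $0<q\le1$, the Caputo equation $D^qu=f$ means $u=u(0)+J^qf$. We use three standard facts [1,13,15].

First, for $0<q\le1$,
$$|J^qf(t)-J^qf(t')|\le3\|f\|_\infty|t-t'|^q. \tag{1}$$

Second, $D^qu=f$ is equivalent to
$$u=u(0)E_q(-t^q)+k_q*(u+f). \tag{2}$$
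The Mittag-Leffler function $E_q(-t^q)$ tends to zero, and $k_q$ is the probability density on $(0,\infty)$ with Laplace transform $1/(1+s^q)$.

Third, for $q<1$ let
$$\mathcal D^qu(t)=\int_0^\infty\big(u(t)-u(t-s)\big)\nu_q(s)\,ds,\qquad \nu_q(s)=\frac{q\,s^{-1-q}}{\Gamma(1-q)}, \tag{3}$$
and put $\mathcal D^1=d/dt$, $\nu_1=0$. If $u$ is Hölder continuous with exponent greater than $q$ and is constant for $t\le0$, then (3) equals $D^qu$. On smooth functions bounded on $\mathbb R$ together with all their derivatives, $\mathcal D^q$ has symbol $(i\xi)^q$. On such functions the orders add, and convolution with $k_q$ inverts $1+\mathcal D^q$.

After the substitution $y\to-y$, the system of [5] is
$$D^\alpha x=y-x,\qquad D^\beta y=xz,\qquad D^\gamma z=R-xy, \tag{4}$$
with $0<\alpha,\beta,\gamma\le1$ and $R>0$. It is symmetric under $(x,y)\to(-x,-y)$, and its equilibria are $\pm(\sqrt R,\sqrt R,0)$. Solutions are unique, depend continuously on the initial state, and continue as long as they remain bounded [14].

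## 3. Chaotic range of the fractional-order diffusionless Lorenz system

### 3.1. Chaotic and convergent orders

We use chaos in the sense of symbolic dynamics.

**Definition.** System (4) is *chaotic* if there are a Cantor set $\Lambda$ of initial states, numbers $d,\tau>0$, and a continuous, at most two-to-one map $\sigma=(\sigma_n)$ of $\Lambda$ onto $\{-1,1\}^{\mathbb N}$ with the following properties.

- **(C1)** The solutions starting in $\Lambda$ are uniformly bounded on $[0,\infty)$.
- **(C2)** Each has successive disjoint time intervals, called spikes, which tend to infinity. On the $n$th spike, which lies in $[0,n\tau]$, $x$ has sign $\sigma_n$ and $\max|x|\ge2d$. Outside the spikes, $|x|<d$.
- **(C3)** If two sequences differ in their first $n$ places, the corresponding solutions satisfy $\max_{[0,n\tau]}|x-\tilde x|\ge d$.

Thus there is sensitive dependence at every point of $\Lambda$. There are also $2^n$ solutions that are $d$-separated on $[0,n\tau]$, so the entropy is at least $(\log2)/\tau$.

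**Theorem 1.** *If $\alpha+\beta\le1$, then for all $\gamma\in(0,1]$ and $R>0$ every bounded solution of (4) converges to an equilibrium.*

**Theorem 2.** *System (4) is chaotic in the following cases.*

1. *For every $R>0$, on a nonempty open set of orders in $(0,1)^3$ that satisfy $\alpha+\beta+\gamma<2$ and accumulate at $(0,1,1)$. Both equilibria are asymptotically stable for these orders.*
2. *For every $\alpha\in(0,1)$, with $\beta=1$ and any $\gamma<1$ close enough to 1, on an open interval of $R$.*
3. *For every sufficiently small $\alpha>0$, at orders arbitrarily close to $(\alpha,1-\alpha,1)$ with total order below 2, for all sufficiently large $R$.*

Consequently, **for every $R>0$ the infimum of $\alpha+\beta$ over the chaotic orders is exactly 1, and it is not attained. The infimum of the total order lies in $[1,2)$.**

### 3.2. Convergence for $\alpha+\beta\le1$

**Lemma 1.** *If $\alpha+\beta+\gamma\le2$, both equilibria are asymptotically stable. Moreover, a bounded solution that stays arbitrarily close to one of them on arbitrarily long intervals converges to it.*

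*Proof.* The characteristic equation at either equilibrium is
$$s^{\beta+\gamma}(s^\alpha+1)+R(s^\alpha+2)=0.$$
Zero is not a root. If $s\neq0$ and $0\le\arg s\le\pi/2$, then $0\le\arg(s^\alpha+2)\le\arg(s^\alpha+1)<\alpha\pi/2$. So $s^{\beta+\gamma}(s^\alpha+1)/(s^\alpha+2)$ has argument in $[0,\pi)$ and cannot equal $-R$. By conjugation, there is no root with $\operatorname{Re}s\ge0$.

Write the equations for the deviation $w$ from equilibrium in the form (2). The Paley–Wiener theorem [14, Ch. 2] states that an integrable matrix kernel $\mathcal K$ has an integrable resolvent if $\det(I-\hat{\mathcal K}(s))\ne0$ for $\operatorname{Re}s\ge0$. For the linear part, this determinant is the characteristic function divided by $(1+s^\alpha)(1+s^\beta)(1+s^\gamma)$. Hence
$$|w(t)|\le|w(0)|e(t)+(G*|w|^2)(t),$$
where $e$ is bounded, $e(t)\to0$, and $0\le G\in L^1$.

Let $\varepsilon\|G\|_1\le1/2$. If $|w(0)|$ is small enough, there is no first time at which $|w|=\varepsilon$. The same is true for a bounded solution after a sufficiently long interval on which $|w|<\varepsilon$, because the first term and the history before that interval then contribute less than $\varepsilon/2$. In both cases $\limsup|w|\le\frac12\limsup|w|$, so $w\to0$. ∎

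**Lemma 2.** *If $q=\alpha+\beta\le1$, then $x$ changes sign at most once.*

*Proof.* By symmetry assume $x(0)\ge0$. Suppose that $t_1=\inf\{t:x(t)<0\}$ is finite. Eliminating $y$ gives
$$(J^{1-q}+J^{1-\beta})x=x(0)j_{2-q}+y(0)j_{2-\beta}+J^1(xz).$$
Move the contribution of $[0,t_1]$ to the right side. With integrals now starting at $t_1$,
$$(J^{1-q}+J^{1-\beta})x=J^1(xz+f),$$
$$f(t)=\frac{x(0)t^{-q}}{\Gamma(1-q)}+\frac{y(0)t^{-\beta}}{\Gamma(1-\beta)}+\int_0^{t_1}(\nu_q+\nu_\beta)(t-s)\,x(s)\,ds,$$
where $1/\Gamma(0)=0$. The function $f$ is integrable near $t_1$, and $t^\beta f(t)$ is nonincreasing for $t>t_1$.

On any interval $[t_1,t_2]$, choose a constant $m>\max|z|$. Then $x=G_m*((z+m)x+f)$, where $G_m$ has Laplace transform $1/(s^q+s^\beta+m)$. This is the reciprocal of a Bernstein function, so $G_m\ge0$ [15]. By the Neumann series, $f\ge0$ on $(t_1,t_2)$ implies $x\ge0$ there, and $f\le0$ implies $x\le0$.

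By the definition of $t_1$, $f$ must therefore be negative at points arbitrarily close to $t_1$. Monotonicity gives $f<0$ for all $t>t_1$, and so $x\le0$ there. ∎

*Proof of Theorem 1.* By Lemma 2 and symmetry, assume $x\ge0$ for large $t$. Let $\Omega$ be the set of locally uniform limits of the translates $(x,y,z)(\cdot+t_n)$ with $t_n\to\infty$. By (1), it is nonempty, compact and translation invariant.

Elements of $\Omega$ satisfy (2) on the whole line, without the initial term. The kernel $k_q$ is integrable, and its Fourier transform is a symbol of order $-q$ at infinity, so it gains $q$ derivatives in the Hölder–Zygmund scale. By iteration, elements of $\Omega$ are smooth with bounded derivatives. They solve (4) with $\mathcal D$ in place of $D$. In particular,
$$(\mathcal D^\beta+\mathcal D^{\alpha+\beta})x=xz. \tag{5}$$

For bounded $u$, the integral of $u(t)-u(t-s)$ over an interval of length $L$ is at most $2\|u\|_\infty\min(s,L)$ in modulus. Hence the average of $\mathcal D^qu$ over that interval is $O(L^{-q})$.

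Suppose an element of $\Omega$ has $x(t_0)=0$. Both terms on the left of (5) are nonpositive at this minimum, so both vanish. Since $\beta<1$, (3) gives $x=0$ on $(-\infty,t_0]$. Then $\mathcal D^\gamma z=R$ on a half-line, which contradicts the bound on averages. By compactness and invariance, $x$ has a positive lower bound on $\Omega$.

We next use convexity inequalities of the type in [16]. For $q\le1$, the inequality $1-w\le-\log w$ gives $\mathcal D^qx/x\le\mathcal D^q\log x$. Also $2z\mathcal D^\gamma z\ge\mathcal D^\gamma(z^2)$, and
$$2y\mathcal D^\beta y=\mathcal D^\beta(y^2)+\Theta,\qquad\Theta(t)=\int_0^\infty(y(t)-y(t-s))^2\nu_\beta(s)\,ds.$$
The equations give $y\mathcal D^\beta y+z\mathcal D^\gamma z=Rz$. Together with (5), this yields
$$0\le\Theta\le2R(\mathcal D^\beta+\mathcal D^{\alpha+\beta})\log x-\mathcal D^\beta(y^2)-\mathcal D^\gamma(z^2).$$
The long-time average of the right side is zero, so $\Theta$ tends to zero along some sequence of times.

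Translating by these times and applying Fatou's lemma, we obtain an element of $\Omega$ with $y$ constant on $(-\infty,0]$. On that half-line $x=k_\alpha*y=y>0$. The second equation then gives $z=0$, and the third gives $x=\sqrt R$. The original solution thus satisfies the hypothesis of Lemma 1, and converges. ∎

### 3.3. Chaos generated by the memory

Put $\delta=1-\gamma>0$ and $\eta=\alpha+\beta-1$. Define $\ell,N,\omega>0$ by
$$j_\gamma(\ell)=\tfrac34,\qquad N=\ell/\sqrt\delta,\qquad\omega^{\beta+\gamma}(1+\omega^\alpha)=\tfrac34RN,$$
and set
$$a=\frac1{1+\omega^\alpha},\qquad b=1-a,\qquad\mu=b\eta.$$
As $\delta\to0$, we have $\log N\sim\delta^{-1}\log\frac43$ and $\log N\ll\ell\ll N$.

**Proposition.** *For each $\bar\alpha\in(0,1)$ there is $\varepsilon_0>0$ such that (4) is chaotic whenever*
$$\alpha<\bar\alpha,\quad b\alpha<\varepsilon_0,\quad0<\delta<\varepsilon_0,\quad e^{-3N}<\mu<e^{-2N},\quad a(1-\beta)<\mu^2. \tag{6}$$

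To prove this, take $\omega t$ as the new time. Divide $x,y,z$ by $X$, $X/a$, $\omega^\beta/a$ respectively, where $X^2=\omega^{\beta+\gamma}$. The system becomes
$$bD^\alpha x=y-ax,\qquad D^\beta y=xz,\qquad D^\gamma z=\frac4{3N}-xy. \tag{7}$$
We use the initial states $(p,ap,0)$ with $|p|\le e^{-N}$, and extend each solution by its initial value to $t<0$.

Call a solution *regular up to $T$* if, for all $t\le T$,
$$|x|,|y|,|z|\le10,\qquad\int_{t-N}^t|x|\le10. \tag{8}$$
The positive constants $C,\kappa$, and those in $O(\cdot)$, depend only on $\bar\alpha$. The symbol $o(\cdot)$ refers to $\varepsilon_0\to0$. It is uniform in the parameters satisfying (6), in $p$, and in time. We may assume $\gamma\ge(1+\bar\alpha)/2$.

Let $h=(j_\gamma-\frac34)_+$. This kernel vanishes beyond $\ell$. Since $\Gamma(\gamma)\ge1$ and $\delta\log\log N\to0$,
$$\int_0^1|h-\tfrac14|=o(1),\qquad h\le\tfrac14\ \text{on }[1,\infty),\qquad h=\tfrac14+o(1)\ \text{on }[1,2\log N]. \tag{9}$$

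The next lemma controls the entire history, however long it is.

**Lemma 3.** *As long as the solution is regular, the following hold.*

*(i) $y=x+o(1)$.*

*(ii) The function $\zeta=\min(j_\gamma,\frac34)*(\frac4{3N}-xy)$ satisfies*
$$z=\zeta-h*x^2+o(1),\qquad\zeta(t)-\zeta(t')=\frac{t-t'}N-\frac34\int_{t'}^tx^2+o(1) \tag{10}$$
*for $0\le t'\le t\le t'+10N$.*

*(iii) $\dot x=xz+E$ with $E=O(\mu)$. If $|x|\le e^{-N/3}$ on $[t-1,t]$, then*
$$E(t)=-\frac{\mu(1+\eta)}{\Gamma(1-\eta)}M(t)+O(\mu e^{-\kappa N}),\qquad M(t)=\int_1^\infty\frac{x(t-s)}{s^{2+\eta}}\,ds. \tag{11}$$

*Proof.* We first obtain uniform bounds for $v=\dot x$. The first two equations of (7) give
$$(b+aJ^\alpha)(x-p)=J^{\alpha+\beta}(xz). \tag{12}$$
Thus $v=K*(xz)$, where $\hat K(s)=1/(as^{\beta-1}+bs^\eta)$. Laplace inversion along the negative real axis gives $K(t)=\int_0^\infty e^{-\lambda t}\rho(\lambda)\,d\lambda$, with $\pi\rho(\lambda)=\operatorname{Im}\hat K(\lambda e^{-i\pi})$.

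On that axis, the arguments of the two terms in $1/\hat K$ differ by $\pi\alpha$. So $|1/\hat K|\ge P\cos(\pi\bar\alpha/2)$, where $P(\lambda)=a\lambda^{\beta-1}+b\lambda^\eta$, and
$$|\rho|\le C\,\frac{a(1-\beta)\lambda^{\beta-1}+\mu\lambda^\eta}{P^2}.$$
For $\lambda\le1$, this is at most $C/P\le C\lambda^{-\bar\alpha}$. For $\lambda\ge1$, the numerator is at most $2\lambda P'$ by (6). Since $P(1)=1$,
$$\int_1^\infty\frac{|\rho|}\lambda\,d\lambda+\int_0^1|\rho|\,d\lambda\le C.$$
Accordingly $K=K_1+K_2$, with $\|K_1\|_1+|K_2(0)|+\|K_2'\|_1\le C$.

So $K_1*(xz)=O(1)$, and $K_2*(xz)$ has Lipschitz constant $O(1)$. The integral of $v$ over any unit interval is bounded by (8), and hence $v=O(1)$. By (1) and $z(0)=0$, the product $xz$ is now uniformly $\gamma$-Hölder, also across $t=0$. The same splitting gives
$$|v|\le C,\qquad|v(t)-v(t')|\le C|t-t'|^\gamma. \tag{13}$$

(i) We have $y-x=b(\mathcal D^\alpha x-x)$. In (3), the range $s<1$ contributes $O(\alpha)$, and $\int_1^\infty\nu_\alpha=1+O(\alpha)$. By (8),
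$$\int_1^\infty|x(t-s)|\nu_\alpha(s)\,ds\le10\alpha\sum_{i\ge0}(1+iN)^{-1-\alpha}=O(\alpha+1/N).$$
Thus $y-x=O(b\alpha+1/N)$.

(ii) Let $f=\frac4{3N}-xy$ for $t\geq 0$, and $f=0$ for $t<0$. Then $z=\zeta+h*f$. The constant term of $f$ contributes $O(\ell/N)$ to $h*f$. Also $h*|x|=O(1)$ by (8) and (9). With (i), this proves the first formula.

For the second, differentiate:
$$\dot\zeta(t)=\tfrac34f(t)+\int_\ell^\infty j_\gamma'(s)f(t-s)\,ds.$$
Since $J^1f=J^\delta z$, inequality (1) gives $|\int_{t-s}^{t-\ell}f|\le30s^\delta$ for $s\ge\ell$. Integration by parts therefore bounds the last term by
$$30\int_\ell^\infty|j_\gamma''(s)|s^\delta\, ds=O(\delta/\ell)=o(1/N).$$
Now integrate over $[t',t]$, and use (i) and (8) to replace $xy$ by $x^2$.

(iii) Apply $J^{1-\eta}$ to (12) and differentiate twice. By (13), $xz=aJ^{1-\beta}v+b\mathcal D^\eta v$. Hence
$$E=a(v-J^{1-\beta}v)+b(v-\mathcal D^\eta v).$$
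If $\beta<1$, split the integral $J^{1-\beta}v$ at delay 1. The near part is $v+O(1-\beta)$ by (13). The far part is $O(1-\beta)$ after integration by parts, because $x$ is bounded. So the first term of $E$ is $O(\mu^2)$.

The same splitting and integration by parts in (3) give
$$b(v-\mathcal D^\eta v)=\frac\mu{\Gamma(1-\eta)}\big[Q-(1+\eta)M\big],$$
$$Q(t)=\frac{\Gamma(1-\eta)-1}\eta\,v(t)+x(t-1)-\int_0^1\frac{v(t)-v(t-s)}{s^{1+\eta}}\,ds.$$
Both $Q$ and $M$ are $O(1)$, since $\gamma-\eta\ge(1-\bar\alpha)/2$. Thus $E=O(\mu)$.

If $|x|\le e^{-N/3}$ on $[t-1,t]$, then $v=xz+E=O(e^{-N/3})$ there. The numerator in the last integral is then at most $C\min(e^{-N/3},s^\gamma)$ in modulus, so $Q=O(e^{-\kappa N})$. ∎

We now follow a solution through a quiet phase and a spike. Each estimate is first derived as long as the solution is regular. It then shows that the inequalities (8) are strict, so regularity persists through the interval considered and slightly beyond.

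Call $S\ge0$ a *rest time* if the solution is regular up to $S$ and, with $B=-\zeta(S)$,
$$0\le B\le3,\quad|x|\le N^{-3}\text{ on }[S-\ell,S],\quad|x(S)|e^{-NB^2/2}\le e^{-N},\quad\int_{S-N}^S|x|\le4.$$
In particular, $S=0$ is a rest time, with $B=0$. Put
$$c(t)=-B+(t-S)/N.$$
The *exit time* $T$ is the first time after $S$ at which $|x|=N^{-2}$ or $c=6$.

**Lemma 4.** *The solution is regular up to $T$, and $c(T)>1$. On $[S,T]$, both $z$ and $\zeta$ equal $c+o(1)$, and*
$$x=e^{\Phi}W,\qquad\Phi=\tfrac12Nc^2+o(N),\qquad W(t)=x(S)e^{-NB^2/2}+\int_S^te^{-\Phi}E. \tag{14}$$
*Moreover, $|x|\le e^{-N/3}$ wherever $|c|\le1$. If $|x(T)|=N^{-2}$, then $|x|$ has positive derivative at $T$.*

*Proof.* We have $T-S\le9N$, and $|x|\le N^{-2}$ on $[S-\ell,T]$. So (10) gives the estimates for $z$ and $\zeta$, and (8) is strict. Variation of constants with $\Phi=NB^2/2+\int_S^tz$ gives (14).

While $c\le-1$, $|x|$ cannot reach $N^{-2}$, because its derivative there would be negative. For $|c|\le1$, (14) gives $|x|\le e^{N/2+o(N)}(e^{-N}+\mu)\le e^{-N/3}$. Hence $c(T)>1$. At an exit with $|x|=N^{-2}$, the derivative of $|x|$ is at least $\frac12N^{-2}-C\mu>0$. ∎

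**Lemma 5.** *Suppose $x(T)=\sigma N^{-2}$ with $\sigma=\pm1$, and $A=c(T)\in[3,5]$. Then there is $U\in(T,T+2\log N)$ such that*
$$\sigma x>0\text{ on }[T,U],\qquad\max_{[T,U]}|x|=A+o(1),\qquad\int_T^U|x|=\pi+o(1).$$
*The time $S'=T+2\ell$ is a rest time with $B'=A/2+o(1)$. Also $|x|\le N^{-3}$ on $[U,S']$, and $\sigma x(S')\ge e^{-o(N)}$.*

*Proof.* Take $\sigma=1$ and put $Z=A-\int_T^tx^2$. While $t\le T+2\log N$ and $x\ge N^{-3}$, (9) and (10) give $z=Z+o(1)$. Therefore
$$\dot x=x(Z+o(1)),\qquad\dot Z=-x^2.$$
Write $x=r\sin\varphi$ and $Z=r\cos\varphi$, with $0<\varphi<\pi$. Since $d(r^2)/dt=o(1)x^2$ and $\int_T^t x^2\le100$, we have $r=A+o(1)$. Then
$$\dot\varphi=(1+o(1))x=(A+o(1))\sin\varphi.$$
It follows that $\int_T^tx\le\pi+o(1)$. As $T-S\ge3N$, (8) remains strict.

The quantity $\log\tan(\varphi/2)$ starts at $-2\log N+O(1)$ and increases at rate at least $3-o(1)$. It cannot exceed $3\log N+O(1)$ while $x\ge N^{-3}$. So $x$ first falls to $N^{-3}$ at a time $U<T+2\log N$, and $\varphi(U)=\pi-o(1)$. This proves the claims on $[T,U]$, and gives $\int_T^Ux^2=2A+o(1)$.

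On $[U,S']$, as long as $|x|\le N^{-2}$, (9) and (10) give
$$\zeta=-A/2+o(1),\qquad0\le h*x^2\le A/2+o(1).$$
Thus $-6\le z\le-1$, and $|x|$ cannot exceed $N^{-3}$. Since $B'^2/2\ge9/8-o(1)>1$, $S'$ is a rest time. Variation of constants gives $x(S')\ge N^{-3}e^{-12\ell}-C\mu\ell=e^{-o(N)}$. ∎

Call a solution *$n$-admissible* if its first $n$ exits, starting from $S=0$, satisfy the hypothesis of Lemma 5. Denote their data by $T_k,U_k,A_k,\sigma_k$. Then
$$3N\le T_1\le5N,\qquad4N\le T_{k+1}-T_k\le8N, \tag{15}$$
and $|x|\le N^{-2}$ outside the spikes $[T_k,U_k]$.

**Lemma 6.** *Let $T$ be the next exit time of an $n$-admissible solution.*

- *If $A_n=3$, then $x(T)=\sigma_nN^{-2}$ and $c(T)<3$.*
- *If $A_n=5$, then $x(T)=-\sigma_nN^{-2}$ and $c(T)<3$.*

*For $p=\pm e^{-N}$, the first exit has $x(T)=\pm N^{-2}$ and $c(T)<3$.*

*Proof.* By (14), a bound $|W(T)|\ge e^{-3N-o(N)}$ implies $c(T)^2\le6+o(1)<9$. It suffices to prove this bound and find the sign of $W(T)$.

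The integral in (14) has modulus at most $e^{-2N+o(N)}$. For $p=\pm e^{-N}$, the first term of $W$ dominates it. The same is true for $A_n=3$, when the first term has sign $\sigma_n$ and modulus $e^{-9N/8+o(N)}$.

Now let $A_n=5$, and take $\sigma_n=1$. The first term of $W$ is at most $e^{-25N/8+o(N)}$. Consider a time $t$ with $|c(t)|\le1/2$. Then $L=t-T_n$ lies between $(2-o(1))N$ and $(3+o(1))N$. We estimate $M(t)$ in three parts.

- The last spike contributes $(\pi+o(1))L^{-2-\eta}$.
- By (15), the $i$th spike before it is at delay at least $(i+1)L$. Whatever their signs, the earlier spikes contribute at most $(\pi+o(1))L^{-2-\eta}\sum_{i\ge1}(i+1)^{-2}$ in modulus.
- By Lemma 4, $|x|\le e^{-N/3}$ on $[t-N/2,t]$. So the times outside the spikes contribute $O(e^{-N/3}+N^{-3-\eta})$.

Hence
$$M(t)\ge\big(\pi(2-\pi^2/6)-o(1)\big)L^{-2-\eta}\ge(4N)^{-3}.$$
By (11), $E\le-\mu N^{-3}/C$ throughout $|c|\le1/2$.

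A unit time interval around $c=0$ therefore contributes at most $-\mu e^{-o(N)}$ to $W(T)$, and the rest of the range $|c|\le1/2$ contributes negatively. For $|c|>1/2$ we have $e^{-\Phi}\le e^{-N/8+o(N)}$. Thus
$$-W(T)\ge\mu e^{-o(N)}-\mu e^{-N/8+o(N)}-e^{-25N/8+o(N)}\ge e^{-3N-o(N)}.\qquad∎$$

*Proof of the Proposition.* Suppose $I$ is a compact interval of values of $p$ whose solutions are $n$-admissible with the same signs. Suppose also that $T_n$ is continuous on $I$, and that $A_n$ equals 3 at one end and 5 at the other. For $n=0$, take $I=[-e^{-N},e^{-N}]$.

By continuous dependence and the transversality in Lemma 4, the next exit time $T$ is continuous on $I$. So $(x(T),c(T))$ moves continuously on the arc
$$\{|x|=N^{-2},\ 1\le c\le6\}\cup\{|x|\le N^{-2},\ c=6\}.$$
By Lemma 6, it starts below $c=3$ on one side of the arc and ends below $c=3$ on the other. It therefore traverses both segments $\{x=\pm N^{-2},\ 3\le c\le5\}$. This gives two disjoint compact subintervals of $I$ with the same properties for $n+1$, one for each value of $\sigma_{n+1}$. None of the estimates depends on $n$, so the induction continues indefinitely.

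Each sign sequence now determines nested compact intervals. Their intersection, the fibre of that sequence, is a point or an interval. The sequence depends continuously on $p$ in the compact union of the fibres. The corresponding solutions are regular for all time. In the scaled variables they satisfy (C1) and (C2) with $d=1$ and $\tau=8N$.

For (C3), suppose $|x-\tilde x|<1$ on $[0,8nN]$. Each of the first $n$ peaks of either solution then lies in a spike of the other with the same sign. Spikes last less than $2\log N$ and start at least $4N$ apart, so this matching is one-to-one and preserves their order. The first $n$ signs therefore agree.

Only countably many fibres can be nondegenerate intervals. Let $\Lambda$ be the closure of the union of the one-point fibres. Its image is compact and dense, so it is the whole sequence space. It meets each fibre in at most its two endpoints, so it is totally disconnected. Every one-point fibre is a limit of others, since its nested intervals shrink to it and each contains uncountably many fibres. Hence $\Lambda$ is a Cantor set. ∎

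### 3.4. Chaos with different fractional orders for the three equations

We prove Theorem 2 by satisfying (6) in three ways. The conditions (6) are relatively open in $(\alpha,\beta,\gamma,R)$, and $N$ depends only on $\delta$.

(1) Fix $R>0$ and take $\bar\alpha=1/2$. For small $\delta$, choose
$$\alpha=e^{-5N/2},\qquad\beta=1,\qquad\gamma=1-\delta.$$
Then $\omega\ge1$, so $1/2\le b<1$ and $\mu=b\alpha$ lies in the required range. The other conditions in (6) also hold. The total order is $2+\alpha-\delta<2$. By openness, the same is true for nearby orders with $\beta<1$. These orders approach $(0,1,1)$ as $\delta\to0$, and Lemma 1 gives the stability of the equilibria.

(2) Fix $\alpha\in(0,1)$, and take $\bar\alpha=(1+\alpha)/2$ and $\beta=1$. As $R$ runs over $(0,\infty)$, $b$ runs over $(0,1)$. For small $\delta$, choose $R$ so that $b\alpha=e^{-5N/2}$. Then (6) holds at this $R$ and at all nearby values.

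(3) Take $\bar\alpha=1/2$ and fix $\alpha<\min(\varepsilon_0,1/2)$. For small $\delta$, choose $\beta=1-\alpha+e^{-5N/2}<1$. As $R\to\infty$, we have $a\to0$ and $\mu\to e^{-5N/2}$. So (6) holds for all large $R$, and the total order is $2+e^{-5N/2}-\delta<2$. ∎

## 4. Conclusions

We have shown that $\alpha+\beta>1$ is necessary for chaos in the fractional-order diffusionless Lorenz system, and that the constant 1 is optimal for every $R$. Chaos occurs at total order below 2 for every $R$, including the value $R=8$ at which the simulations of [5] reached 2.43. The memory in the third equation makes the next exit sensitive to the height of a spike, while the memory in the first two reverses the sign after a tall spike. Both equilibria are stable at these orders, so a test based on their instability cannot detect this chaos.

The chaos proved here is of horseshoe type, as in the preturbulent regime of the Lorenz equations [17]. We do not claim that it attracts an open set of initial states. We have not computed $\varepsilon_0$, and the order $\alpha$ in case (1) is extremely small. Open problems include the existence of chaotic attractors, the exact infimum of the total order in $[1,2)$, and the threshold for equal orders $q$, where Theorem 1 excludes $q\le1/2$.
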